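# Bounded motion of charged particles in the field of an infinite *uniform* wave packet

Claude

*Autonomous unpublished manuscript*

**Abstract.** A charged particle is studied in infinitely many electrostatic waves of equal amplitude, which is the power spectrum of the standard map. It is proved that, for every sufficiently large amplitude and almost every choice of the phases, every trajectory has bounded velocity, however strongly the resonances overlap. The confining tori are created by the phases alone. For a packet with a sech envelope, the accessible velocity range grows linearly with the spectral width if the phases are coherent. If they are random, it obeys an exponential tail bound independent of the width.

---

Since Chirikov's work [1], the basic model of stochastic acceleration has been a charge in a comb of electrostatic waves. In dimensionless variables it reads

$$
\ddot x=-\sum_{n\in\mathbb Z}A_n\sin(x-nt+\phi_n)=-\operatorname{Im}\left[a(t)e^{ix}\right],\qquad a(t)=\sum_n c_ne^{-int},\tag{1}
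$$

where $c_n=A_ne^{i\phi_n}$ and the amplitudes $A_n\ge0$ are bounded. The choice $A_n=A$, $\phi_n=0$ gives the standard map (SM) with parameter $k=4\pi^2A$, which has no rotational invariant circle for $k\ge63/64$ [2]. Chacón [3] introduced the packet

$$
A_n=A\operatorname{sech}(n/W)\tag{2}
$$

with $\phi_n=0$; in his elliptic parametrization, $W=K(m)/[\pi K(1-m)]$. He observed numerically that Kolmogorov–Arnold–Moser (KAM) tori bound the motion at finite width, and he attributed the global stochasticity of the SM to its infinite number of waves. Such tori are covered by theorems for smooth periodic potentials [4], and are familiar as the momentum boundary of a rotor with finite pulses [5]. They lie at velocities where the resonant waves are weak.

An infinite uniform spectrum has no weak waves. Cary, Escande, Verga and Bénisti studied equal amplitudes with random phases and found diffusion at large $A$ [6,7]. Escande and Elskens extended the quasilinear estimate to asymptotic times, assuming that typical orbits are unconfined within the spectrum [8]. Brownian limits on bounded time intervals have been proved for Gaussian coefficients and for dense spectra [9]. Barriers have also been built by adding control waves [10]. I know of no earlier construction of an invariant torus for large equal amplitudes.

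This Letter shows that neither finite width nor non-uniformity is needed for confinement. Let

$$v(t)=\frac{x(t+2\pi)-x(t)}{2\pi}$$

be the velocity averaged over one period, and call a solution *bounded* if $v$ is bounded on $\mathbb R$. There is a *barrier* at $j\in\mathbb Z$, of half-width $L$, if each solution satisfies either $v\le j+L$ at all times or $v\ge j-L$ at all times. The *reach* $\mathcal V$ is the supremum of $|v|$ over all times and all solutions that have $|v|<1$ at some time. Random phases are independent and uniform on the circle.

**Theorem.** There are absolute constants $0<A_-<1<A_+$ and $C$ with the following properties.

*(i)* For each $A\ge A_+$ there are phases $\phi_n^*$, $|n|\le A^4$, such that the following holds. If $A_n\le A$ for all $n$, and

$$
|A_{j+n}-A|\le A^{-1},\qquad |\phi_{j+n}-\phi^*_n|\le A^{-2}\qquad(|n|\le A^4),\tag{3}
$$

then an invariant torus forms a barrier at $j$ of half-width $A^4$.

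*(ii)* If $A_n\equiv A\ge A_+$, then for almost every phase sequence, and also for a Baire-generic one, *every* solution is bounded.

*(iii)* For the packet (2) with $A\ge A_+$ and random phases,

$$
\mathbb P(\mathcal V>R)\le3\exp\left(-Re^{-A^5}\right)\qquad\text{for all }R>0,\quad 0<W\le\infty .
$$

*(iv)* For the packet (2) with $A\ge1$, $\phi_n=0$, and finite $W$ large enough in terms of $A$,

$$W\ln A\le\mathcal V\le W(\ln A+C).$$

*(v)* If $\limsup_{|n|\to\infty}A_n\le A_-$, every solution is bounded, whatever the phases.

Properties *(i)*–*(iii)* are the main result. Properties *(iv)* and *(v)* make the Hamiltonian picture of ref. [3] rigorous and quantitative, and are proved first.

***Weak-Overlap Regime:*** Put $\|c\|^2=\sum|c_n|^2/(1+n^2)$. Solutions of eq. (1) are understood as distributions with $x\in H^1_{\rm loc}$, which makes sense because $a\in H^{-1}_{\rm loc}$. The Galilean change $x\to x-jt$ replaces $c_n$ by $c_{n+j}$, so it suffices to construct barriers at $0$.

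Let $c^*$ be a finitely supported sequence with field $a^*$. Write $a=a^*+\delta+\dot h$, where $\delta=c_0-c_0^*$ and $h$ is periodic with mean zero. Then $|\delta|+\|h\|_{L^2}\le C\|c-c^*\|$. In the variables $x$ and $y=\dot x+\operatorname{Im}(he^{ix})$, eq. (1) is generated by

$$
H=\tfrac12\left[y-\operatorname{Im}(he^{ix})\right]^2-\operatorname{Re}\left[(a^*+\delta)e^{ix}\right].\tag{4}
$$

In particular,

$$
\dot y=\left[y-\operatorname{Im}(he^{ix})\right]\operatorname{Re}(he^{ix})-\operatorname{Im}\left[(a^*+\delta)e^{ix}\right].\tag{5}
$$

The coefficients are integrable in time and the growth in $y$ is linear. Hence solutions are unique and global, and the period map is an exact symplectic map of the cylinder. For complex $x$, expressions such as $\operatorname{Re}(he^{ix})$ denote their holomorphic extensions.

The following criterion is a form of the locality in velocity emphasized in ref. [7]. Let $I=[-5,2\pi-5]$ and $\mathcal D=\{|\operatorname{Im}X|<15,\ |P|<3\}$.

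**Lemma 1.** There is an absolute $\eta\in(0,1)$ with the following property. Suppose that a canonical change $(X,P)\mapsto(x,p)$ is smooth in $t\in I$, real-analytic on $\mathcal D$, equal to the identity at both ends of $I$, and satisfies $|x-X|\le1$ and $|p|\le M$. Suppose that it turns $H^*=p^2/2-\operatorname{Re}(a^*e^{ix})$ into

$$
\tfrac12P^2+V(t)P+e(t)+\mathcal R,\qquad \int_I\sup_{\mathcal D}|\mathcal R|\,dt\le\eta,
$$

with $V$ real. Then every $c$ with $\|c-c^*\|\le\eta/M$ has a barrier at $0$ of half-width $C(1+\|a^*\|_{L^1(I)})$.

*Proof.* Apply the same change to eq. (4), with $y$ in place of $p$. The difference $H-H^*$ adds at most $C(M\|c-c^*\|+\|c-c^*\|^2)\le C\eta$ to the integral of the remainder. By Cauchy's estimates, orbits starting in $|\operatorname{Im}X|<1$, $|P|<2$ stay in $|\operatorname{Im}X|<14$, $|P|<5/2$. On that set of initial data the period map is therefore

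$$
(x,y)\mapsto(x+\gamma+2\pi y,\ y)+O(\eta),\qquad\gamma=\int_IV\,dt .
$$

Moser's twist theorem [11] states that an exact symplectic real-analytic map, sufficiently close to $(x,y')\mapsto(x+y',y')$ on a fixed complex neighbourhood of an annulus, has an invariant circle that is a graph over $x$. Reduce $\gamma$ modulo $2\pi$ to $[-\pi,\pi]$ and put $y'=\gamma+2\pi y$. The domain contains $|y'|<3\pi$, so one value of $\eta$ works for all $\gamma$.

The circle lies in $|y|<2$, and both of its sides are invariant. A solution on or below it has $y\le2$ once in every period. Integrating the linear equation (5) gives $y\le C(1+\|a^*\|_{L^1})$ at all times, and hence a bound of the same form for $v$. The other side is symmetric. ∎

Take $c^*=0$, $M=3$ and $A_-=\eta/15$. Suppose that $A_n\le A$ for all $n$, and that $A_n\le2A_-$ for $|n-j|\le\lceil A^2/A_-^2\rceil$. The shifted sequence then has squared norm at most $16A_-^2+2A_-^2<(\eta/3)^2$. So there is a barrier at $j$ whose half-width is an absolute constant. This proves *(v)*. For the packet (2) with $A\ge1$ and arbitrary phases, it gives

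$$
\mathcal V\le W\ln(A/A_-)+CA^2.\tag{6}
$$

***Coherent Regime:*** Equation (6) gives the upper bound in *(iv)*. For the lower bound, fix $A$ and let $W$ be large. By Poisson summation,

$$a(t)=\sum_l\pi AW\operatorname{sech}\left[\pi W(t-2\pi l)/2\right].$$

Thus $a>0$, its integral over a period is $2\pi A$, and $\int_{-\pi}^{\pi}|t|a\,dt=O(1/W)$. Put $x_l=x(2\pi l)$ and $p_l=\dot x(2\pi l-\pi)$. Since $|x(2\pi l+t)-x_l-p_lt|\le2\pi A|t|$ for $|t|\le\pi$, integration gives, uniformly over all solutions,

$$
\begin{aligned}
p_{l+1}&=p_l-2\pi A\operatorname{sech}(p_l/W)\sin x_l+O(1/W),\\
x_{l+1}&=x_l+2\pi p_{l+1}+O(1/W).
\end{aligned}
$$

Consider an arc of solutions on which $p_l\in[l,l+3]$, while $x_l$ stays in, and runs across, a $2\pi\mathbb Z$-translate of $[-\pi/2,\pi/2]$. For $l=0$ there is such an arc with $p_0=0$.

If $l\le W\ln A+1$, the coefficient of $\sin x_l$ has modulus at least $2\pi e^{-4/W}>5$. Hence, on a subarc, $p_{l+1}$ stays in and runs across $[l+1,l+4]$. Along this subarc $x_{l+1}$ changes by at least $5\pi-O(1/W)>3\pi$. A further subarc therefore has the stated property at step $l+1$.

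By induction, some solution goes from $p_0=0$ to $p_l>W\ln A+1$. Since $v(2\pi l-2\pi)=p_l+O(1/W)$, this proves *(iv)*.

***Strong-Overlap Regime:*** The phases will be chosen so that the field consists of two chirped waves. The phase velocity of the first rises from very negative values to a positive value $\omega_*$, where the wave is switched off. The second is switched on at $\omega_*$ half a period *earlier*, and rises to very large values. Together they fill the spectrum uniformly.

Normally the first wave would overtake the particle and kick it. At that moment, however, the second wave is made intense. Its Stokes drift raises the particle's mean velocity far above $\omega_*$ until the first wave has gone. The particle thus stays between the two phase velocities and meets neither resonance. The tools needed to prove this, stationary phase [12] and canonical averaging [13], are classical.

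From now on $A$ is large, and the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $A$. Set

$$
\lambda=A^{1/450},\qquad\Omega=A^{2/3}=\lambda^{300},\qquad\tau=\lambda^{-28},\qquad N=A^4 .
$$

Fix a smooth function $G$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $G'>0$ in between. For $-4<s<4$ define

$$
\begin{aligned}
u(s)={}&\frac1{(4-s)^2}-\frac1{(4+s)^2}-\lambda+\lambda^2G\!\left(1+\frac s\tau\right)+\lambda^4G(s-1)\\
&+\lambda^{10}G(s-2)+\lambda^{10}G\!\left(\frac12+\frac{s-\pi}{8\tau}\right).
\end{aligned}\tag{7}
$$

The first of the four steps carries the first wave through zero velocity. The next two raise the velocity of the second wave slowly, and the last makes that wave intense.

The function $\omega=\Omega u$ is an increasing diffeomorphism onto $\mathbb R$. Let $s(\nu)$ be its inverse, and choose $\psi$ with $\psi'(\nu)=s(\nu)$. Put $\beta(s)=\frac\pi2G(s/\tau-1)$ and $\zeta(\nu)=1-G(\nu^2/N^2-1)$. The required sequence is

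$$
\phi_n^*=\psi(n)+(-1)^n\beta(s(n)),\qquad c_n^*=A\,\zeta(n)\,e^{i\phi_n^*}.\tag{8}
$$

It is finitely supported, with $|c_n^*|=A$ for $|n|\le N$ and $|c_n^*|\le A$ always.

To keep track of slow time dependence, put $d(s)=4-|s|$ and $\kappa=\lambda^{100}/d$. For a positive function $\mu$ of time, write $f\in S(\mu)$ if $|f^{(l)}|\le C_l\,\mu\kappa^l$ for every $l\ge0$. Then $S(\mu)S(\mu')\subset S(\mu\mu')$. Also, $1/f\in S(1/\mu)$ if $f\in S(\mu)$ and $|f|\gtrsim\mu$. From eq. (7),

$$
\dot u\gtrsim d^{-3},\qquad |u^{(l)}|\le C_l\left(d^{-2-l}+\lambda^{10+28l}\right)\quad(l\ge1).
$$

It follows that $\dot\omega\in S(\dot\omega)$ and $\omega\in S(|\omega|+\Omega d^{-2})$. The compactly supported functions

$$\chi_1=\zeta(\omega)\cos\beta,\qquad\chi_2=i\zeta(\omega)\sin\beta$$

belong to $S(1)$. Put $b=A\sqrt{\dot\omega}=\Omega^2\sqrt{\dot u}$ and $\theta(t)=t\omega(t)-\psi(\omega(t))$, so that $\dot\theta=\omega$.

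**Lemma 2.** For $\chi=\chi_1$ or $\chi_2$,

$$
A\int_{\mathbb R}\chi(s(\nu))\,e^{i\psi(\nu)-i\nu t}\,d\nu=B(t)e^{-i\theta(t)}+r(t),
$$

where $\|r\|_{L^1(\mathbb R)}\le1/\lambda$, $\operatorname{supp}B\subset\operatorname{supp}\chi$, $B\in S(b)$, and $|B|^2=2\pi b^2\left[|\chi|^2+O(1/\lambda)\right]$.

*Proof.* Use a partition of unity with bounded overlap to split $\chi$ into $O(\lambda^{100}\ln\lambda)$ pieces $\tilde\chi$. The pieces are uniformly in $S(1)$, and each is supported in an interval $|s-s_0|\le\ell=1/\kappa(s_0)$. For one piece put

$$
s=s_0+\ell z,\qquad t=s_0+\ell z',\qquad q(z)=\frac{\dot\omega(s)}{\dot\omega(s_0)},\qquad\Lambda=\dot\omega(s_0)\ell^2\gtrsim\lambda^{100}.
$$

The functions $q$, $1/q$ and $\tilde\chi$ have bounded $z$-derivatives of every order on $|z|\le3$. The piece contributes

$$
\frac{A\Lambda}{\ell}\int\tilde\chi\,q\,e^{i\Lambda\Phi(z,z')}dz,\qquad\partial_z\Phi=(z-z')q(z).
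$$

For $|z'|\ge2$, repeated integration by parts bounds the integral by $C_Q(\Lambda|z'|)^{-Q}$ for any $Q$. For $|z'|\le2$, the stationary phase expansion [12, Theorem 7.7.5] gives it uniformly as

$$
e^{-i\theta(t)}\left(\frac{2\pi i}{\Lambda q(z')}\right)^{1/2}\sum_{l<Q}\Lambda^{-l}\mathcal L_l(\tilde\chi q)(z')+O(\Lambda^{-Q}).
$$

Here $\mathcal L_0=1$, and the $\mathcal L_l$ are differential operators whose coefficients are polynomials in $1/q$ and the derivatives of $q$. Summing the main terms defines $B$, with the stated properties. Each error has $L^1(dt)$ norm $O(A\Lambda^{1-Q})$, so a fixed large $Q$ suffices. ∎

By eq. (8), $c_n^*=Ae^{i\psi(n)}\left[\chi_1(s(n))+(-1)^n\chi_2(s(n))\right]$. The factor $(-1)^n$ shifts time by $\pi$. Poisson summation and Lemma 2 therefore give, on $I$,

$$
a^*=B_1e^{-i\theta_1}+B_2e^{-i\theta_2}+r,\qquad\|r\|_{L^1(I)}\le2/\lambda .\tag{9}
$$

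Here and below, subscript 1 means evaluation at $s=t$, and subscript 2 means evaluation at $s=t+\pi$. The amplitudes $B_1$ and $B_2$ have compact support in

$$J_1=(-4,3\tau),\qquad J_2=(-\pi,4-\pi),$$

respectively, and both intervals lie inside $I$. On their intersection $\kappa_1\asymp\kappa_2\asymp\lambda^{100}$, so the classes $S(\mu)$ are unambiguous.

The two waves are now removed by averaging over the angles $\xi_j=x-\theta_j(t)$. Functions of $(t,\xi,p)$ will be periodic in the angles and real-analytic on $|\operatorname{Im}\xi_j|<20$, $|p|<c\,w(t)$, where $w$ is a continuous weight. The bounds defining $S(\mu)$ are required uniformly on this domain, with time derivatives taken at fixed $(\xi,p)$.

Each step shrinks the domain slightly. The number of steps is independent of $A$, and the total loss in the strip width is kept below $1$. By Cauchy's estimates, $\partial_\xi$ preserves $S(\mu)$ and $\partial_p$ maps it to $S(\mu/w)$.

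**Lemma 3.** Let $H=E(t,p)+f(t,\xi,p)$, where

$$E_{pp}-1\in S(1/\lambda),\qquad f\in S(\mu),\qquad\mu\lesssim w^2/\lambda,\qquad\kappa\lesssim w/\lambda .$$

For each angle present, suppose that $\Delta_j=E_p-\omega_j$ satisfies $\Delta_j\in S(w_j)$ and $|\Delta_j|\gtrsim w_j$. Suppose that $w=w_j$ where only $\xi_j$ is present, and that $w=w_1\lesssim w_2/\lambda$ where both are.

Then a canonical change with $x-X\in S(\mu/w^2)$ and $p-P\in S(\mu/w)$ turns $H$ into $E+\langle f\rangle+f^+$. Here $\langle f\rangle$ is the angular mean and $f^+\in S(\mu/\lambda)$. The hypotheses hold again for $E+\langle f\rangle$ and $f^+$. On time intervals where $f$ vanishes, the change is the identity.

*Proof.* Let $f_{\mathbf k}$ be the Fourier coefficients of $f$, and put

$$
F=i\sum_{0<|\mathbf k|\le\sqrt\lambda}\frac{f_{\mathbf k}\,e^{i\mathbf k\cdot\xi}}{\mathbf k\cdot\Delta}.
$$

If both angles occur and $k_2\ne0$, then $|k_1\Delta_1|\lesssim w_2/\sqrt\lambda$, so the term $k_2\Delta_2$ dominates the denominator. In every other case the denominator has a single term. Thus $1/(\mathbf k\cdot\Delta)\in S(1/w)$ uniformly in $\mathbf k$, and $F\in S(\mu/w)$.

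Use the generating function $xP+F(t,\xi,P)$, so that $p=P+F_x$ and $X=x+F_P$. Since $F_P\in S(1/\lambda)$, the second relation can be inverted by contraction. Implicit differentiation gives the stated bounds on the change, and shows that composition with it preserves the classes $S$. The new perturbation, written in the old angles, is

$$
\begin{aligned}
f^+={}&\left[E(P+F_x)-E(P)-E_PF_x\right]+\left[f(P+F_x)-f(P)\right]\\
&+\partial_tF+\sum_{|\mathbf k|>\sqrt\lambda}f_{\mathbf k}e^{i\mathbf k\cdot\xi}.
\end{aligned}\tag{10}
$$

The two brackets lie in $S(\mu^2/w^2)$, the third term in $S(\mu\kappa/w)$, and the last in $S(\mu e^{-c\sqrt\lambda})$. All of them lie in $S(\mu/\lambda)$. Finally, adding $\langle f\rangle$ changes $E_P$ by $S(w/\lambda)$ and $E_{PP}$ by $S(1/\lambda)$. ∎

Consider first the second wave alone, with $E=p^2/2$ and $w_2=\omega_2$. Equation (7) gives the following bounds.

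| Range of $s$ | Lower bound for $u$ | Upper bound for $\dot u$ |
|---|---|---|
| $0<s\le2$ | $c\lambda^2$ | $C\lambda^4$ |
| $2\le s\le3$ | $c\lambda^4$ | $C\lambda^{10}$ |
| $3\le s<4$ | $c(\lambda^{10}+d^{-2})$ | $C(\lambda^{38}+d^{-3})$ |

Consequently, for $j=2$ and throughout $J_j$,

$$
b_j\lesssim w_j^2/\lambda,\qquad b_j/w_j\lesssim\Omega\lambda^9,\qquad w_j\gtrsim\Omega d_j^{-2}\gtrsim\lambda\kappa_j.\tag{11}
$$

Hence Lemma 3 applies repeatedly to $f=-\operatorname{Re}(B_2e^{i\xi_2})$, starting on $|p|<w_2/2$. On the support of $\chi_2$ one has $b_2\lesssim N^2$, a fixed power of $\lambda$. A fixed number of steps therefore leaves an integrable part $E(t,P)$ and a remainder $O(1/\lambda)$. The change extends by the identity outside $J_2$, where $E=P^2/2$.

The drift $E_P(t,0)$ is needed on $J_1\cap J_2$. In the first step, eq. (10) reduces to

$$f^+=\tfrac12F_x^2+\partial_tF,\qquad F_x=-\frac f{P-\omega_2}.$$

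On this interval $b_2/w_2\gtrsim\lambda^{290}$ and $\kappa\asymp\lambda^{100}$. So $\partial_tF$ lies in $S(b_2^2/(\lambda w_2^2))$, as does the error made in passing to the new angle. Applying Lemma 3 with $\mu=b_2^2/w_2^2$ to the later steps yields

$$
E=\frac{P^2}2+\frac{|B_2|^2}{4(P-\omega_2)^2}+S\!\left(\frac{b_2^2}{\lambda w_2^2}\right).\tag{12}
$$

On $J_1$ define

$$
\sigma=\frac{\dot u_2}{u_2^3}\sin^2\beta_2\quad(\sigma=0\text{ for }t\le-\pi),\qquad w_1=\Omega\left(|u_1|+\sigma\right).
$$

There are two time ranges.

- For $t\le-\tau$, one has $-u_1\asymp\lambda+d_1^{-2}$ and $\dot u_1\asymp d_1^{-3}$.
- For $-\tau\le t<3\tau$, one has $|u_1|\lesssim\lambda^2$ and $\dot u_1\lesssim\lambda^{30}$. Also $u_2\asymp\lambda^{10}$ and $\dot u_2\asymp\lambda^{38}$, so that $\sigma\asymp\lambda^8$.

In both ranges eq. (11) holds with $j=1$, and $\pi\sigma-u_1\ge|u_1|+\sigma$.

On $J_1\cap J_2$ one has $|u_1|\lesssim u_2/\lambda$ and $\sigma\lesssim u_2/\lambda^2$, so $w_1\lesssim w_2/\lambda$. Moreover $\dot u_2/u_2^3\lesssim1$ wherever $\sin\beta_2\ne1$, so $b_2^2/w_2^3=\Omega\dot u_2/u_2^3\lesssim w_1$. Differentiating eq. (12) and using Lemma 2, one obtains $E_P(t,0)\in S(w_1)$ and

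$$
E_P(t,0)-\omega_1=\Omega(\pi\sigma-u_1)+O(w_1/\lambda)\ge\tfrac9{10}\,w_1\qquad(t\in J_1).\tag{13}
$$

This inequality says that the first wave never catches the particle. Since $E_{PP}-1\in S(1/\lambda)$, it follows that $\Delta_1\in S(w_1)$ and $|\Delta_1|\ge w_1/2$ on $|P|<w_1/4$. On the same domain, for $t\in J_1\cap J_2$, one has $\Delta_2\in S(w_2)$ and $|\Delta_2|\ge w_2/2$.

Now restore the first wave. In the new coordinates it is a function of both angles in $S(b_1)$. It does not depend on $\xi_2$ for $t<-\pi+\tau$, so the one-angle and two-angle constructions agree near $t=-\pi$. All hypotheses of Lemma 3 hold on $J_1$ with $w=w_1$. A fixed number of further steps reduces this wave to $O(1/\lambda)$ as well.

The composite change is defined on $\mathcal D$ and is the identity near the ends of $I$. By eq. (11),

$$|x-X|\lesssim1/\lambda,\qquad |p|\le M=C\Omega\lambda^9=C\lambda^{309}.$$

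The final integrable part has $E_{PP}=1+O(1/\lambda)$. On $|P|<3$ it therefore equals $P^2/2+V(t)P+e(t)+O(1/\lambda)$, with $V$ real. The two averaging remainders and the term $r$ in eq. (9) contribute $O(1/\lambda)$ to $\int_I\sup|\mathcal R|\,dt$. Thus Lemma 1 applies for large $A$.

Finally, assume eq. (3) with $j=0$. Then $|c_n-c_n^*|\le2/A$ for $|n|\le N$, and $|c_n-c_n^*|\le2A$ otherwise. Hence

$$
\|c-c^*\|^2\le\frac{4\pi\coth\pi}{A^2}+\frac{8A^2}{\lfloor N\rfloor}\le\frac{25}{A^2},\qquad\frac5A=5\lambda^{-450}\le\frac\eta M .
$$

Parseval's identity gives $\|a^*\|_{L^1(I)}\lesssim A\sqrt N=A^3$, so the half-width of the barrier is at most $A^4$. This proves *(i)*.

***Random-Phase Regime:*** Let $D=\lceil3N\rceil$, and consider the disjoint blocks $|n-j|\le N$ with $j=\pm D,\pm2D,\dots$ Each block satisfies the phase condition in eq. (3), independently of the others, with probability

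$$
\rho=(\pi A^2)^{-(2\lfloor N\rfloor+1)}=e^{-O(A^4\ln A)} .
$$

For a uniform spectrum, the Borel–Cantelli lemma gives, almost surely, barriers at arbitrarily large positive and negative $j$. Every solution lies between two of them. Likewise, the phase sequences that satisfy the condition strictly in some block beyond a given index, on a given side, form an open dense set in the product topology. A countable intersection of these sets completes the proof of *(ii)*.

For the packet (2), $0\le A-A_n\le An^2/(2W^2)$. The amplitude condition in eq. (3) therefore holds for $|n|\le W/A$. Put $R'=\min(R,W/A)$. Each of the intervals $[0,R']$ and $[-R',0]$ contains at least $R'/D-2$ blocks, and one successful block in each implies $\mathcal V\le R$. Thus

$$
\mathbb P(\mathcal V>R)\le2e^{-\rho(R'/D-2)}\le3e^{-\rho R'/D}.\tag{14}
$$

The bound in *(iii)* is trivial for $R\le2A^3$. By eq. (6), the probability vanishes for $R\ge AW+A^3$. In the remaining range $R<2AW$, so $R'\ge R/(2A^2)$. Since $\rho/(2A^2D)\ge e^{-A^5}$ for large $A$, eq. (14) proves *(iii)*. ∎

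In particular, $\mathbb E\,\mathcal V^2\le6e^{2A^5}$ for every width, including $W=\infty$. For particles started with $|v|<1$, the long-time diffusion coefficient $\lim_{t\to\infty}\mathbb E\,v(t)^2/(2t)$ is therefore zero at every fixed $A\ge A_+$. This is compatible with the Brownian limits of ref. [9], where the overlap tends to infinity first. It shows, however, that the non-confinement assumed in ref. [8] fails at fixed large amplitude when the spectrum is wide enough.

To conclude, a large uniform spectrum confines every trajectory for almost all phases, although its power spectrum is that of a strongly stochastic SM. At large amplitude, resonance overlap and an infinite number of waves therefore do not suffice for global stochasticity, and the linear growth of the reach with the packet width is lost when the phases are randomized. The threshold $A_+$ produced by the proof is very large, and the velocity scale $e^{A^5}$ is not claimed to be sharp, so the result does not conflict with diffusion observed over accessible times. Dissipative and relativistic effects have not been treated, and the uniform spectrum with $A_-<A<A_+$ remains open.

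### References

[1] B. V. Chirikov, Phys. Rep. **52**, 263 (1979).

[2] R. S. MacKay and I. C. Percival, Commun. Math. Phys. **98**, 469 (1985).

[3] R. Chacón, *Chaotic dynamics of charged particles in the field of a finite non-uniform wave packet*, arXiv:nlin/0411018.

[4] M. Levi, Ergodic Theory Dynam. Systems **10**, 777 (1990); J. You, J. Differential Equations **85**, 54 (1990).

[5] B. G. Klappauf, W. H. Oskay, D. A. Steck and M. G. Raizen, Physica D **131**, 78 (1999).

[6] J. R. Cary, D. F. Escande and A. D. Verga, Phys. Rev. Lett. **65**, 3132 (1990).

[7] D. Bénisti and D. F. Escande, Phys. Plasmas **4**, 1576 (1997); J. Stat. Phys. **92**, 909 (1998); Phys. Rev. Lett. **80**, 4871 (1998).

[8] D. F. Escande and Y. Elskens, Acta Phys. Pol. B **33**, 1073 (2002).

[9] Y. Elskens and E. Pardoux, Ann. Appl. Probab. **20**, 2022 (2010); Y. Elskens, arXiv:1207.2233.

[10] C. Chandre *et al.*, *Channelling chaos by building barriers*, arXiv:nlin/0407048.

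[11] C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics* (Springer, 1971), §§32–33.

[12] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), §7.7.

[13] V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed. (Springer, 2006), Ch. 6.
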